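\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cc}{{\circ}}
\newcommand{\oo}{{|}}
\newcommand{\pp}{{+}}
\newcommand{\st}{{*}}
\newcommand{\wc}{{?}}
\newcommand{\el}{{\diamond}}
\newcommand{\ty}[1]{``$#1$''}

\title{Why Are Regular Expression Patterns Hard to Match?\\ One Reduction for All Hard Types of Depth Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backurs and Indyk classified the complexity of pattern matching and membership testing for homogeneous regular expressions of depth two and three. Each problem in their classification either has a strongly sub-quadratic algorithm, or has none unless the Strong Exponential Time Hypothesis (SETH) fails. Their lower bounds use seven reductions for pattern matching and five adaptations for membership.

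We give a short proof of the whole classification. Every lower bound comes from a single construction, which shows that binary wildcard matching becomes hard once a pattern symbol may stand for a run of zeros. A table of constant-size substitutions carries this to the individual types, and one padding step carries it to membership. The reductions have linear size and use at most three symbols. We also prove the upper bounds, including a short $O(nm^{1/3}\log^2 m+m)$ time algorithm for the word break problem.
\end{abstract}

\section{Introduction}

A regular expression is built from symbols by concatenation \ty{\cc}, OR \ty{\oo}, Kleene plus \ty{\pp} and Kleene star \ty{\st}. Let $p$ be an expression of size $m$ and let $t$ be a text of length $n$. \emph{Membership testing} asks whether $p$ derives $t$. \emph{Pattern matching} asks whether $p$ \emph{occurs} in $t$, that is, whether it derives some substring of $t$. Both take $O(mn)$ time~\cite{Tho68}.

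Some special cases, such as string matching~\cite{KMP77}, dictionary matching~\cite{AC75} and superset matching~\cite{CH02}, take only near-linear time. Backurs and Indyk~\cite{BI16} explained which cases do by looking at the \emph{type} of the expression, the list of its operators level by level. For instance, $[ab]^+c[ba]^+$ has type \ty{\cc\pp\cc}. They classified all types of depth two and three. Most of their work goes into five \emph{core types},
\[
\cc\st,\qquad \cc\pp\cc,\qquad \cc\pp\oo,\qquad \cc\oo\cc,\qquad \cc\oo\pp,
\]
whose hardness also underlies the later classification for all depths~\cite{BGL17}. This paper shows that the five are hard for one and the same reason.

\paragraph{Results}
We prove the main theorem of~\cite{BI16} in the following form. The Orthogonal Vectors problem (OV) is recalled in Section~\ref{prelim}.

\begin{theorem}\label{main}
For every type of depth two or three, pattern matching and membership have the complexity given in Table~\ref{tab}. For each entry marked hard, an OV instance with $M\le N$ vectors in dimension $d$ reduces in $O(Nd)$ time to one instance over at most three symbols, with $n=\Theta(Nd)$ and
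\begin{enumerate}
\itemsep0em
\item $m=\Theta(Md)$ for pattern matching, and for membership of type \ty{\cc\pp\oo};
\item $m=\Theta(Nd)$ for the other membership problems.
\end{enumerate}
Consequently, under SETH no hard entry has an $O((mn)^{1-\delta})$ time algorithm for any $\delta>0$. In the first case this holds even for $m=n^{\alpha+o(1)}$, for any fixed $\alpha\in(0,1]$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Type & Pattern matching & Membership\\
\hline
$\cc\st$, \ $\oo\cc\st$, \ $\pp\cc\st$ & hard & hard\\
the nine depth-3 types starting with $\cc$ & hard & hard\\
$\oo\cc\oo$, \ $\oo\cc\pp$ & hard & $O(n+m)$\\
$\st\cc\st$ & $O(n+m)$ & hard\\
$\cc\oo$, \ $\cc\pp$, \ $\pp\cc\oo$, \ $\pp\cc\pp$ & $O(n\log^2m+m)$ & $O(n+m)$\\
$\pp\oo\cc$, \ $\st\oo\cc$ & $O(n+m)$ & $O(nm^{1/3}\log^2m+m)$ (word break)\\
all other types & $O(n+m)$ & $O(n+m)$\\
\hline
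\end{tabular}
\caption{The classification. As in~\cite{BI16}, the upper bounds may use hashing.}
\label{tab}
\end{table}

The instance sizes are those of the reductions in~\cite{BI16}. The exponent for word break there is $4/9$; the exponent $1/3$ was first obtained in~\cite{BGL17}.

\paragraph{Our techniques}
In a reduction to a core type, the pattern must be able to stretch, so that it can step over a part of the text. Each type stretches in its own way, and in~\cite{BI16} this leads to three different constructions, for \ty{\cc\st}, \ty{\cc\pp\cc} and \ty{\cc\pp\oo}. Each has its own analysis of all possible alignments, and the other two core types are obtained by modifying them.

We observe that it is enough to stretch \emph{runs of one symbol}. We therefore work with binary patterns that have a wildcard and an \emph{elastic zero}, which stands for a run of zeros. Alignments are analyzed once, for these patterns (Lemmas~\ref{ort} and~\ref{nort}). Every core type can express a wildcard and an elastic zero in constant size, after a suitable encoding of the two bits. Elastic zeros can also absorb the unused ends of the text, which gives membership for all five types at once.

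Several ingredients come from~\cite{BI16}. The parity argument that forces the pattern to skip a block is the one used there for \ty{\cc\pp\oo}. Encoding bits by run lengths, replacing a plus by a bounded OR, and the reductions in Section~\ref{or} and for \ty{\st\cc\st} also follow that paper. What is new is the intermediate problem, with the substitution and padding steps. They make the separate constructions for \ty{\cc\st} and \ty{\cc\pp\cc}, and the type-by-type treatment of membership, unnecessary.

For word break we keep the idea of~\cite{BI16,BGL17}: walk up a tree of dictionary words until reaching a node whose answer has been computed by convolution. We choose these nodes by their depth modulo $m^{1/3}$, and we use the online convolution of Fischer and Stockmeyer~\cite{FS74}. The remaining algorithms are close to those of~\cite{BI16}, with cases merged by simplification rules like those of~\cite{BGL17}. For \ty{\cc\pp} we need only Subset Matching, and no additional Wildcard Matching step.

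\paragraph{Related work}
Bringmann, Gr{\o}nlund and Larsen~\cite{BGL17} extend the classification to every constant depth, taking the hardness of the core types from~\cite{BI16}. Schepper~\cite{Sch20}, following Abboud and Bringmann~\cite{AB18}, reduces Formula-SAT to the core types using type-specific gate gadgets. This also limits the number of logarithmic factors that can be saved, which we do not attempt. Wang~\cite{Wan26} adapts a reduction from~\cite{BI16} in a lower bound for approximating dynamic time warping. Day, Kosche, Manea and Schmid~\cite{DKMS22} prove OV-hardness for patterns with variable-length gaps. Their problem resembles our intermediate one, but a gap may contain arbitrary symbols. Inenaga~\cite{Ine26} solves word break in $O(nm^{1/3}+m)$ time without the FFT, and lowers the exponent slightly using matrix multiplication. Our word break algorithm is included for its brevity and does not improve on these bounds.

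\section{Preliminaries}\label{prelim}

\paragraph{Orthogonal Vectors problem}
The input consists of lists $A=(a^1,\dots,a^M)$ and $B=(b^1,\dots,b^N)$ of vectors in $\{0,1\}^d$, with $2\le M\le N$. The question is whether $a^i\cdot b^j=0$ for some $i,j$. Under SETH~\cite{IP01}, for all $\alpha\in(0,1]$ and $\delta>0$, no algorithm solves the instances with $M=\Theta(N^\alpha)$ and $d\le N^{o(1)}$ in time $O((MN)^{1-\delta})$~\cite{Wil05,BK15}. So the lower bounds in Theorem~\ref{main} follow from its reductions, with $\alpha=1$ in the second case.

\paragraph{Regular expressions}
An expression is a rooted tree with symbols at the leaves, and its size is its number of nodes. Nodes labeled $\cc$ or $\oo$ have at least two children. Nodes labeled $\pp$ or $\st$ have one child, which they repeat at least once or any number of times, respectively. The expression has type $o_1\dots o_k$ if all its inner nodes lie on levels $1,\dots,k$ and those on level $i$ are labeled $o_i$. Consecutive $o_i$ are distinct, and leaves may occur on any level. Our hard instances use all $k$ levels; our algorithms do not assume this. The children of a concatenation are its \emph{factors}, and those of an OR are its \emph{alternatives}.

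\paragraph{Elastic patterns}
Call a set of words $E$ \emph{admissible} if $\{0,00,000\}\subseteq E\subseteq\{0^k:k\ge1\}$. An \emph{elastic pattern} is a word over $\{0,1,\wc,\el\}$, read as a concatenation. The symbols $0$ and $1$ derive themselves, the wildcard $\wc$ derives $0$ or $1$, and the elastic zero $\el$ derives any word of a fixed admissible set $E$. Our constructions do not depend on $E$, and Theorems~\ref{elastic} and~\ref{pad} hold for every admissible $E$.

\paragraph{Classical algorithms}
The upper bounds use the Fast Fourier Transform and the following results. Symbols are accessed through hash tables, so over large alphabets the running times are expected times.
\begin{itemize}
\itemsep0em
\item All periods of a word can be listed in linear time~\cite{KMP77}.
\item For a dictionary of total length $m$, in $O(n+m)$ time one can find the longest dictionary word ending at each text position, and the longest proper suffix of each dictionary word that is itself in the dictionary, whenever these exist~\cite{AC75}.
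\item \emph{Subset Matching} asks, for sequences of nonempty sets $(P_j)$ and $(S_j)$ of total size $s$, whether some shift $i$ has $P_j\subseteq S_{i+j}$ for all $j$. It takes $O(s\log^2s)$ time. \emph{Superset Matching}, which includes pattern matching for type \ty{\cc\oo}, solves the latter in $O(n\log^2m+m)$ time. Both results are from~\cite{CH02}.
\end{itemize}

\paragraph{Notation}
We write $w^k$ for $k$ consecutive copies of a word or pattern $w$, and we identify a binary vector with the word of its entries. A \emph{run} of a text is a maximal substring consisting of copies of one symbol.

\section{Reductions for the Pattern Matching problem}

\subsection{Hardness for elastic patterns}

\begin{theorem}\label{elastic}
From an OV instance one can build, in $O(Nd)$ time, an elastic pattern $p$ of length $\Theta(Md)$ and a binary text $t$ of length $\Theta(Nd)$ such that $p$ occurs in $t$ if and only if there is an orthogonal pair.
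\end{theorem}

\begin{proof}
Put $D:=d+3$. Let $c^1,\dots,c^{6N}$ be three copies of the list $b^1,b^1,b^2,b^2,\dots,b^N,b^N$. The text consists of \emph{blocks} $T_j$ of length $D$, each tagged with the parity of its index, separated by zeros:
\[
T_j:=1\,(j\bmod 2)\,c^j\,1,
\qquad\qquad
t:=T_1\,0^{3D}\,T_2\,0^{3D}\cdots0^{3D}\,T_{6N}.
\]

For a vector $a$, let $\hat a$ be obtained by writing $\wc$ for each entry $0$ and $0$ for each entry $1$. Then $\hat a$ derives a vector $b$ if and only if $a\cdot b=0$. Define \emph{anchors} $W(\tau)$ for $\tau\in\{0,1,\wc\}$, vector gadgets $VG(a)$, and stretchable gadgets $H(a)$ by
\[
W(\tau):=1\,\tau\,\wc^d\,1,
\qquad
VG(a):=\wc\,\wc\,\hat a\,\wc,
\qquad
H(a):=\el^D\,VG(a)\,\el^D .
\]
The gadget $VG(a)$ always derives $0^D$, and it derives $T_j$ if and only if $a\cdot c^j=0$. The pattern has $M+1$ anchors, of which only the first and the last check the tag:
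\[
p:=W(0)\;H(a^1)\;W(\wc)\;H(a^2)\;W(\wc)\cdots W(\wc)\;H(a^M)\;W\bigl((M+1)\bmod 2\bigr).
\]
Lemmas~\ref{ort} and~\ref{nort} prove the two implications.
\end{proof}

\begin{lemma}\label{ort}
If there is an orthogonal pair, then $p$ occurs in $t$.
\end{lemma}

\begin{proof}
Let $a^i\cdot b=0$ with $b\in B$. Since $b$ appears twice in a row in the middle copy of the list, there is $j\in(2N,4N]$ with $c^j=b$ and $j\equiv i\pmod 2$. Then $s:=j-i$ is even, and $1\le s<j<s+M+1\le 6N$.

Assign the anchors, in order, to the blocks $T_s,\dots,T_{s+M+1}$ other than $T_j$. The first and last tags are correct because $s$ is even. The gadget $H(a^i)$ must then derive $0^{3D}\,T_j\,0^{3D}$, and it does so with $000$ for every $\el$. Each other gadget $H(a^k)$ must derive $0^{3D}$, and it does so with $0$ for every $\el$ and $0^D$ for $VG(a^k)$.
\end{proof}

\begin{lemma}\label{nort}
If $p$ occurs in $t$, then there is an orthogonal pair.
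\end{lemma}

\begin{proof}
Ones appear only in blocks, and blocks are $3D$ apart. Hence
\begin{equation}\label{blocks}
\text{every substring of $t$ of length $D$ that starts and ends with $1$ is a block.}
\end{equation}
So the anchors derive blocks $T_{j_0},\dots,T_{j_M}$ with $j_0<\dots<j_M$. The tags give $j_M-j_0\equiv M+1\pmod 2$, so $j_M-j_0\ne M$. Therefore $j_i-j_{i-1}\ge2$ for some $i$, and the substring derived from $H(a^i)$ contains a whole block $T_j$. Elastic zeros derive no ones, so both end symbols of $T_j$ are derived from $VG(a^i)$. As $VG(a^i)$ derives exactly $D$ symbols, it derives $T_j$. Thus $a^i\cdot c^j=0$.
\end{proof}

\subsection{Hardness for the five core types}

\begin{theorem}\label{subst}
For each core type there is an admissible set $E$ with the following property. An elastic pattern $p$ and a binary text $t$ can be converted, in linear time and with a constant-factor increase in their sizes, into an expression $p'$ of that type and a text $t'$ over at most three symbols. The expression $p'$ occurs in $t'$ if and only if $p$ occurs in $t$, and $p'$ derives $t'$ if and only if $p$ derives $t$.
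\end{theorem}

\begin{proof}
For \ty{\cc\oo\cc} take $E=\{0,00,000\}$, and for the other types take $E=\{0^k:k\ge1\}$.

For \ty{\cc\oo\cc} and \ty{\cc\oo\pp}, keep the text and write $[0|1]$ for $\wc$. For $\el$ write $[0|00|000]$ or $[0|0^+]$, respectively. The set of derived words is unchanged.

For the other three types, apply the following substitution $h$ symbol by symbol, and put $p':=y\,h(p)$ and $t':=y\,h(t)$.
\[
\begin{array}{|c|cccc|}
\hline
\text{Type} & h(0) & h(1) & h(\wc) & h(\el)\\
\hline
\cc\st & y & xy & x^*y & y^*y\\
\cc\pp\cc & xy & xxy & x^+y & [xy]^+\\
\cc\pp\oo & zy & xy & [x|z]^+y & [y|z]^+y\\
\hline
\end{array}
\]
In each row, the codewords $h(0)$ and $h(1)$ are distinct and contain $y$ only as their last symbol. For a binary word $w$, the entry $h(\wc)$ derives $h(w)$ exactly when $|w|=1$, and $h(\el)$ derives $h(w)$ exactly when $w$ is a nonempty word of zeros. So for each $\sigma\in\{0,1,\wc,\el\}$,
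\begin{equation}\label{code}
h(\sigma)\text{ derives }h(w)\iff\sigma\text{ derives }w.
\end{equation}
Thus if $p$ derives a substring $w$ of $t$, then $p'$ derives the substring $y\,h(w)$ of $t'$.

Conversely, suppose that $p'$ derives a substring of $t'$. Every word derived from an entry of the table ends with $y$. So the part derived from each $h(p_i)$ is preceded by a $y$ and ends with a $y$, which means that it consists of whole codewords. Write it as $h(w_i)$. The substring is then $y\,h(w)$, where $w=w_1w_2\cdots$ is a substring of $t$, and $p$ derives $w$ by~\eqref{code}.

In both directions, $y\,h(w)$ is all of $t'$ exactly when $w$ is all of $t$.
\end{proof}

Theorems~\ref{elastic} and~\ref{subst} together give the pattern matching reductions for the core types.

\subsection{Hardness for types \ty{\oo\cc\oo} and \ty{\oo\cc\pp}}\label{or}

Keep the text $t$ of Theorem~\ref{elastic}. By~\eqref{blocks}, the elastic pattern $q_a:=1\,\wc\,\hat a\,1$ occurs in $t$ if and only if $a$ is orthogonal to a vector of $B$. It contains no $\el$. So the conversion for \ty{\cc\oo\cc} turns it into an expression of type \ty{\cc\oo}, and the conversion for \ty{\cc\pp\cc} turns it into one of type \ty{\cc\pp}. In either case the converted text does not depend on $a$. The OR of the converted patterns over all $a\in A$ is the required expression.

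\subsection{Hardness for the remaining types with a star}\label{star}

Let $p$ be the expression of type \ty{\cc\st} in a hard instance. Replacing each factor $\sigma^*$ by
\[
\sigma^*[\sigma\sigma]^*,\qquad[\sigma|\sigma]^*,\qquad[\sigma^+]^*,\qquad[\sigma^*|\sigma],\qquad\text{or}\qquad[\sigma^*]^+
\]
gives an equivalent expression of type \ty{\cc\st\cc}, \ty{\cc\st\oo}, \ty{\cc\st\pp}, \ty{\cc\oo\st} or \ty{\cc\pp\st}, respectively. The equivalent expression $p|p$ has type \ty{\oo\cc\st}. Finally, $[p]^+$ has type \ty{\pp\cc\st} and occurs in the same texts as $p$. This completes the hard entries for pattern matching.

\section{Reductions for the Membership problem}

\subsection{Hardness for the five core types}

\begin{theorem}\label{pad}
An elastic pattern $p$ occurs in a binary text $t$ of length $n$ if and only if
\[
\el^n\,\wc^n\;p\;\wc^n\,\el^n\qquad\text{derives}\qquad0^{2n}\,t\,0^{2n}.
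\]
\end{theorem}

\begin{proof}
The padding on each side of $p$ derives at least $2n$ symbols. So in any derivation of the padded text, $p$ derives a substring of $t$.

Conversely, let $t=uvw$ where $p$ derives $v$. Since $|u|\le n$, the pattern $\el^n$ derives $0^{n+|u|}$, and $\wc^n$ derives $0^{n-|u|}u$. Together they derive $0^{2n}u$. Symmetrically, $\wc^n\el^n$ derives $w\,0^{2n}$.
\end{proof}

Applying Theorems~\ref{elastic}, \ref{pad} and~\ref{subst} in this order gives membership instances of size $\Theta(Nd)$ for all five core types.

For \ty{\cc\pp\oo} the pattern can be kept at size $\Theta(Md)$. If $(p',t')$ is the pattern matching instance, then $[x|y|z]^+\,p'\,[x|y|z]^+$ derives $x\,t'\,x$ if and only if $p'$ occurs in $t'$.

\subsection{Hardness for the remaining types with a star}

Let $(p,t)$ be the membership instance of type \ty{\cc\st}; it uses only the symbols $x$ and $y$. The six equivalent expressions of Section~\ref{star} serve for membership as well. For \ty{\pp\cc\st} and \ty{\st\cc\st}, use $[zp]^+$ and $[zp]^*$ with the text $zt$. This text has exactly one $z$, so it is derived if and only if $p$ derives $t$. This completes the hard entries of Table~\ref{tab}.

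\section{Algorithms}

\subsection{Algorithm for the Word Break problem}

In the Word Break problem we must decide whether $t$ is a concatenation of words from a dictionary of total length at most $m$. We may discard duplicate words and words longer than $n$. We use the following form of online convolution~\cite{FS74}.

\begin{lemma}\label{online}
Let $\Lambda\subseteq\{1,\dots,\min(m,n)\}$. Suppose that bits $R[0],R[1],\dots$ arrive one at a time, and put $R[i]=0$ for $i<0$. In total time $O(n\log^2m)$ we can compute $F[i]:=\sum_{\ell\in\Lambda}R[i-\ell]$ for $i=1,\dots,n$, each before $R[i]$ arrives.
\end{lemma}

\begin{proof}
Let $q\le\min(m,n)$ be a power of two and let $i$ be a multiple of $q$. The contributions of $\Lambda\cap[q,2q)$ to $F[i],\dots,F[i+q-1]$ depend only on $R[i-2q+1],\dots,R[i-1]$. Compute them by one FFT of length $O(q)$ as soon as $R[i-1]$ is known. Each of the $O(\log m)$ values of $q$ costs $O(n\log m)$ in total.
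\end{proof}

\begin{theorem}\label{wb}
Word Break can be solved in $O(nm^{1/3}\log^2m+m)$ time.
\end{theorem}

\begin{proof}
Let $R[i]$ be $1$ if $t_1\cdots t_i$ is a concatenation of dictionary words and $0$ otherwise, with $R[0]=1$. For a dictionary word $w$, let $\Lambda(w)$ be the set of lengths of the dictionary words that are suffixes of $w$, including $w$ itself. Put $F_w[i]:=\sum_{\ell\in\Lambda(w)}R[i-\ell]$. If no dictionary word ends at position $i\ge1$, then $R[i]=0$. Otherwise $R[i]=1$ if and only if $F_w[i]>0$, where $w$ is the longest one ending there.

Arrange the dictionary as a forest, in which the parent $w'$ of $w$ is its longest proper suffix in the dictionary. The forest and the longest word ending at each position are found by~\cite{AC75}. We have
\begin{equation}\label{rec}
F_w[i]=R[i-|w|]+F_{w'}[i],
\end{equation}
without the last term if $w$ is a root.

Let $\lambda:=\lceil m^{1/3}\rceil$. The depth $|\Lambda(w)|$ of a word $w$ is at most its length, so at most $m/\lambda$ words have depth greater than $\lambda$. Split these words into classes by their depth modulo $\lambda$, and call the words of a smallest of the $\lambda$ classes \emph{special}. There are at most $m/\lambda^2\le m^{1/3}$ special words. Walking up from any word, we reach a special word or a root within $2\lambda$ steps.

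Now compute $R[1],\dots,R[n]$ in order. For each special word $w$, list $\Lambda(w)$ in $O(|w|)$ time and maintain $F_w$ by Lemma~\ref{online}. This costs $O(nm^{1/3}\log^2m+m)$ in total. Each $R[i]$ then follows from $O(\lambda)$ applications of~\eqref{rec}, and $R[n]$ is the answer.
\end{proof}

\subsection{Algorithms for the Pattern Matching problem}

Split an expression of type \ty{\cc\pp} into maximal \emph{groups} of consecutive factors with the same symbol. A group of $\ell$ factors with symbol $\sigma$ gets the label $(\sigma,\ge\ell)$ if it contains a plus, and $(\sigma,=\ell)$ otherwise. To a run $\sigma^r$ of the text assign the set
\[
\{(\sigma,=r)\}\cup\{(\sigma,\ge\ell):1\le\ell\le\min(r,m)\}.
\]
Adjacent groups have different symbols, so each group must derive a whole run. This gives the \emph{run test}: the expression derives $t$ if and only if it has as many groups as $t$ has runs, and the label of each group lies in the set of the corresponding run.

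\begin{theorem}
The upper bounds for pattern matching in Table~\ref{tab} hold.
\end{theorem}

\begin{proof}
If the root, or an alternative of an OR at the root, is a star, then $p$ derives the empty word and the answer is yes. A plus in either position can be deleted, since $[q]^+$ occurs in $t$ exactly when $q$ does. Repeat these steps, merging nested ORs. For a type that is not hard, what remains is a word or an OR of words, which takes linear time~\cite{AC75}, or else an expression of type \ty{\cc\oo} or \ty{\cc\pp}. The last two arise only from the four types with the bound $O(n\log^2m+m)$. Type \ty{\cc\oo} is Superset Matching.

For \ty{\cc\pp}, reject if $p$ has more than $n$ factors; now $m=O(n)$. An occurrence may start and end inside a run, so change $=$ to $\ge$ in the first and last labels. Then $p$ occurs in $t$ if and only if its labels lie in the sets of consecutive runs. This is Subset Matching with singleton pattern sets. Solve it separately on windows of $2m$ runs, starting at every $m$-th run. Each instance has size $O(m^2)$, and the sizes add up to $O(n)$. The total time is therefore $O(n\log^2m)$.
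\end{proof}

\subsection{Algorithms for the Membership problem}

\begin{theorem}
The upper bounds for membership in Table~\ref{tab} hold.
\end{theorem}

\begin{proof}
Whether $p$ derives the empty word is decided bottom-up in $O(m)$ time, so let $t$ be nonempty. In a type that is not hard, no star lies below a concatenation. The nonempty words derived from an OR, a plus or a star depend only on the nonempty words derived from its children. So we may turn every star into a plus, and then merge nested pluses. Types \ty{\pp\oo\cc} and \ty{\st\oo\cc} are now covered by Theorem~\ref{wb}. In type \ty{\pp\oo\pp} the inner pluses are redundant and can be deleted. Two cases remain.

\paragraph{Case 1: $p$ is one expression of type \ty{\cc\oo}, \ty{\cc\pp}, \ty{\pp\cc} or \ty{\pp\oo}, or an OR of such expressions}
In $O(n)$ time compute the runs, the periods and the set of symbols of $t$. Each alternative is then tested in time linear in its own size.
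\begin{itemize}
\itemsep0em
\item For \ty{\cc\oo}, check that there are $n$ factors and that the $i$-th contains $t_i$.
\item For \ty{\cc\pp}, use the run test.
\item For $[w]^+$ with $w$ a word, check that $w$ is a prefix of $t$, and that $|w|$ divides $n$ and is a period of $t$.
\item For \ty{\pp\oo}, count the distinct symbols of the alternative that appear in $t$, and compare with the number of distinct symbols of $t$.
\end{itemize}

\paragraph{Case 2: $p=[q]^+$ with $q$ of type \ty{\cc\oo} or \ty{\cc\pp}}
If $q$ has type \ty{\cc\oo} and $k$ factors, check that $k$ divides $n$ and that each $t_i$ lies in the factor with index congruent to $i$ modulo $k$. This takes one table lookup per position.

Let $q$ have type \ty{\cc\pp} and $g$ groups. If $g=1$, with label $(\sigma,=\ell)$ or $(\sigma,\ge\ell)$, check that $t=\sigma^n$ and that $\ell$ divides $n$ or $\ell\le n$, respectively. If $g\ge2$, then $q^k$ has $k(g-1)+1$ or $kg$ groups, according to whether the first and last symbols of $q$ agree. So at most one $k\ge1$ gives as many groups as $t$ has runs. Reject if there is no such $k$, or if $q^k$ has more than $n$ factors. Otherwise write out $q^k$ and apply the run test, in $O(n)$ time.
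\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
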